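\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PL}{\mathrm{PL}_+(S^1)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem*{defn*}{Definition}
\newtheorem*{not*}{Notation}

\begin{document}
\title[Invariable generation on the circle]{Invariable generation and piecewise linear homeomorphisms of the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thompson's group $T$ belongs to a large family of groups of piecewise linear homeomorphisms of the circle. Gelander, Golan, and Juschenko showed that $T$ is not invariably generated (IG), and the same has since been shown for many of its relatives. This leaves the question of which groups in the family are IG. We prove that a Bieri--Strebel group of the circle is IG exactly when it has an element with irrational rotation number. We also prove that every subgroup of $\PL$ containing an irrational rotation is IG.

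For finitely generated simple groups two elements can suffice. In particular there is a finitely presented, torsion-free, infinite simple group that is invariably generated by two elements.
\end{abstract}
\maketitle

\section{Introduction}
A subset $S$ of a group $G$ \emph{invariably generates} $G$ if no proper subgroup of $G$ meets the conjugacy class of every element of $S$. We call $G$ invariably generated (IG) if it has such a subset, and finitely invariably generated (FIG) if it has a finite one. The name is due to Dixon \cite{Dixon}. The property was studied earlier by Wiegold \cite{Wiegold}, who showed that soluble groups are IG. Kantor, Lubotzky, and Shalev \cite{KLS} proved that finitely generated metabelian groups are FIG, and that a finitely generated linear group is FIG only when it is virtually soluble. Every finite simple group is invariably generated by two elements \cite{GM, KLSfinite}.

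For the Thompson groups, Gelander, Golan, and Juschenko \cite{GGJ} showed that $F$ is FIG whereas $T$ and $V$ are not IG. Both results have been extended. Several groups of piecewise linear or piecewise projective homeomorphisms of an interval are IG \cite{MM, Maruyama}. On the other side, the Higman--Thompson groups of type $T$ and $V$ are not IG, nor are many other rearrangement groups \cite{PT} or certain R\"over--Nekrashevych groups \cite{NPT}. Perego and Tarocchi \cite{PT} raise the general question of invariable generation for the many generalisations of Thompson's groups. For the circle, the results above lead to two specific questions.
\begin{enumerate}
\item[(Q1)] Which of the piecewise linear generalisations of $T$ are IG? Is the group $\PL$ of all orientation-preserving piecewise linear homeomorphisms of $S^1=\R/\Z$ one of them?
\item[(Q2)] Is any of the finitely presented infinite simple groups that arise in this way invariably generated by two elements, as the finite simple groups are?
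\end{enumerate}

We answer both questions. The standard family for (Q1) is the following one, studied by Bieri and Strebel \cite{BS} and by Stein \cite{Stein}. Throughout, a piecewise linear map has finitely many breakpoints in each compact set.

\begin{defn*} Let $P$ be a non-trivial subgroup of $\R_{>0}$ and let $A$ be a $\Z[P]$-submodule of $\R$ containing $1$. Then $T(A,P)$ consists of the elements of $\PL$ that preserve $A/\Z$, have their breakpoints in $A/\Z$, and have their slopes in $P$.
\end{defn*}
Thus $T=T(\Z[\frac12],\langle 2\rangle)$ and $\PL=T(\R,\R_{>0})$. The \emph{Stein groups} are those with $P=\langle n_1,\ldots,n_k\rangle$ and $A=\ell^{-1}\Z[P]$, for integers $n_i\ge2$ and $\ell\ge1$. The \emph{golden ratio Thompson group} is $T_\tau=T(\Z[\tau],\langle\tau\rangle)$, where $\tau=(\sqrt5-1)/2$. Our arguments apply to a much wider class of groups.

\begin{defn*} An element of $\PL$ is \emph{irrational} if its rotation number is irrational. It is \emph{tame} if it is irrational and its powers have a bounded number of breakpoints. A group $K\le\PL$ is \emph{locally non-discrete} if there are an open interval $U\subset \R$ and lifts $g_n$ of elements of $K$ such that the maps $g_n|_U$ are affine, differ from the identity, and converge to the identity.
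\end{defn*}
Irrational rotations are tame, and a group with a tame element is locally non-discrete (Lemma \ref{tame}). The subject of Section 2 is the following theorem.

\begin{theorem}\label{thmA} Let $K\le\PL$ be locally non-discrete.
\begin{enumerate}[i)]
\item If $K$ has an irrational element, then $K$ is IG.
\item If $K$ has no irrational element, and is countable, non-abelian, and minimal on $S^1$, then $K$ is not IG.
\end{enumerate}
In particular, every subgroup of $\PL$ containing an irrational rotation is IG.
\end{theorem}

\begin{cor}\label{corA} The group $T(A,P)$ is IG if and only if it has an irrational element. This holds whenever $A\not\subseteq\Q$ or $P$ is not cyclic. In particular $\PL$ is IG.
\end{cor}

Part (ii) of the theorem is the ping-pong argument of \cite{GGJ}, so the work lies in part (i). In Section 3 we show that, for finitely generated groups, the conjugacy classes used in its proof can be merged. We write $K'''$ for the third derived subgroup of $K$.

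\begin{theorem}\label{thmB} Let $K\le \PL$ be finitely generated and let $r\in K$ be tame. Then there is an $e\in K$ such that no proper subgroup of $K$ contains a conjugate of $r$, contains a conjugate of $e$, and maps onto $K/K'''$. In particular, if $K$ is perfect then $\{r,e\}$ invariably generates $K$.
\end{theorem}

Two finitely presented infinite simple groups to which this applies are $[T_\tau,T_\tau]$, from \cite{BNR}, and the group $Q_2$ of Hyde and Lodha \cite{HL}. The second is left-orderable, and so torsion-free.

\begin{cor}\label{corB} Each of the simple groups $[T_\tau,T_\tau]$ and $Q_2$ is invariably generated by two elements. Every Stein group whose slope group is not cyclic is FIG.
\end{cor}

We are not aware of a published example of a finitely presented infinite simple group that is invariably generated by two elements.

The proofs store an element $k$ of small support in the conjugacy class of a product $fk$, from which it can be recovered up to an affine change of coordinates. Cox \cite[Section 3]{Cox} uses products of this form to store finite permutations in subgroups of the Houghton groups. In one-dimensional dynamics the stored information is known as the Mather invariant \cite{Mather}. The irrational element is what lets us compare the recovered copies, which may lie at unrelated places and scales.

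\section{Invariable generation of piecewise linear groups of the circle}
We work on the real line, and compose maps from right to left. Intervals are bounded and have non-empty interior, and affine maps have positive slope.

\begin{not*} Let $\theta_t$ be the translation $x\mapsto x+t$, and let $\zeta:=\theta_1$. A \emph{lifted group} is the group of all lifts to $\R$ of the elements of some $K\le\PL$, and $K$ is its \emph{image}. We apply the words irrational, tame, and locally non-discrete to lifts in the obvious way. A \emph{piece} of $g$ on an interval $V$ is an affine map that agrees with $g$ on a subinterval of $V$. If $g$ has a fixed point, then a \emph{bump} of $g$ is a component of $\{x:g(x)\ne x\}$, and its \emph{sign} is the sign of $g(x)-x$ there. A group $H$ \emph{realises} a map $\phi$ at $x$ if some element of $H$ agrees with $\phi$ on a neighbourhood of $x$.
\end{not*}

\begin{rem}\label{lifts} Let $H\le G$ be lifted groups and $g\in G$. Since $\zeta$ is central and lies in $H$, the group $H$ contains a conjugate of $g$ if and only if the image of $H$ contains a conjugate of the image of $g$. We may therefore prove our theorems for lifted groups. When showing that $H=G$ we may also replace $H$ by a conjugate.
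\end{rem}

We use three classical facts.
\begin{enumerate}
\item[(F1)] An irrational element of $\PL$ is topologically conjugate to a rotation. This is Denjoy's theorem; see \cite[Ch.~VI]{Herman} for the piecewise linear case. Hence, if $r$ is an irrational lift, there is a topological coordinate on $\R$ in which $\langle r,\zeta\rangle$ is a dense group of translations.
\item[(F2)] A group of orientation-preserving homeomorphisms acting freely on $S^1$ is abelian. This is H\"older's theorem; see \cite{Ghys}.
\item[(F3)] Let $H$ be a lifted group that acts minimally and has non-abelian image. Then there is an increasing homeomorphism $z$ of $\R$ which commutes with $H$, satisfies $z^d=\zeta$ for some $d\ge1$, and has the following property. Every interval $[a,b]$ with $b<z(a)$ can be mapped into any given open interval by an element of $H$. See \cite[Section 5.2]{Ghys}.
\end{enumerate}
The $H$-images of $[a,z(a)]$ have length bounded below. So $z$ is unique, and we call it the \emph{period} of $H$. For the same reason, if a lifted subgroup of $H$ has period $z'$ then $z'\le z$ pointwise.

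\begin{lem}\label{tame} A lifted group with a tame element $r$ is locally non-discrete.
\end{lem}
\begin{proof} By (F1) there are fixed point free elements of $\langle r,\zeta\rangle$ converging to the identity. For some $b$, each has at most $b$ breakpoints in $[0,1]$. Divide $[0,1]$ into $b+1$ intervals. Infinitely many of our elements are affine on the same one.
\end{proof}

\begin{defn} A lifted group is \emph{admissible} if it contains an irrational element and also a non-trivial element that fixes some interval pointwise.
\end{defn}
Only rotations commute with an irrational rotation. So, by (F1), an admissible group is minimal and has non-abelian image, and therefore has a period.

\begin{not*} Let $H$ have period $z$. An interval with endpoints $a<b$ is \emph{short} if $b<z(a)$. For a short open interval $J$, let $H_J$ be the group of those $h\in H$ that are the identity outside $\bigcup_{n\in\Z}z^n(C)$ for some compact $C\subset J$. Let $H_0$ be the normal subgroup generated by all of the groups $H_J$. An element of $H$ lies in some $H_J$ if and only if it fixes an interval pointwise.
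\end{not*}

Our first two lemmas pass from local information to elements of the group. They are versions of standard fragmentation arguments.

\begin{lem}\label{glue} Let $H$ be admissible with period $z$.
\begin{enumerate}[i)]
\item If $J$ is a short open interval, then each $H_J$-orbit in $J$ accumulates at both ends of $J$.
\item Let $k\in H$ be the identity on some $[y-\delta,y]$. Let $c>y$ and suppose that $\max\{c,k(c)\}<v<z(y)$. Then some $k'\in H$ agrees with $k$ on $[y,c]$ and is the identity on $[v,z(y)]$.
\item Let $\phi$ be an increasing homeomorphism between short open intervals that $H$ realises at every point. Then on each compact subinterval $\phi$ agrees with a single element of $H$.
\end{enumerate}
\end{lem}
\begin{proof} (i) Let $x\in J$, and use the coordinate from (F1). By (F3) there are arbitrarily small intervals $I$ with $H_I\ne1$. Conjugating a non-trivial element of such an $H_I$ by a suitable translation in $H$ gives an element of $H_J$ that moves $x$. So $H_J$ fixes no point of $J$. It does fix the supremum and infimum of each orbit.

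(ii) Let $m:=\max\{c,k(c)\}$. The interval $J:=(m,z(y))$ is short, and $k$ is the identity on $[w,z(y)]$ for some $w\in J$. Use (i) to choose $u\in H_J$ with $u(w)<v$. As $u$ is the identity on $[y,m]$, we can take $k':=uku^{-1}$.

(iii) Subdivide the compact interval so that $\phi$ agrees with an element of $H$ on a neighbourhood of each part. By induction it is enough to treat the case where $a<y<c$, the map $\phi$ agrees with $h_1\in H$ on $[a,y]$, and it agrees with $h_2\in H$ near $[y,c]$. The element $k:=h_1^{-1}h_2$ is the identity just to the left of $y$. Shortness gives $c<z(a)$, and also
\[h_1k(c)=\phi(c)<z\phi(a)=h_1z(a).\]
So (ii) applies with $v=z(a)$. The resulting $k'$ is the identity on $[z(a),z(y)]$, and hence on $[a,y]$. Thus $h_1k'$ agrees with $\phi$ on $[a,c]$.
\end{proof}

\begin{lem}\label{commutators} Let $H\le G$ be admissible groups with the same period, and let $J$ be a short open interval. If $H$ realises $g_1,g_2\in G_J$ at every point of $J$, then $[g_1,g_2]\in H$.
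\end{lem}
\begin{proof} Since everything commutes with $z$, the group $H$ realises $g_1$ and $g_2$ at every point of $\R$. Write $J=(a,b)$ and choose $c\in(b,z(a))$. By Lemma \ref{glue}(iii) there are $h_1,h_2\in H$ with $h_1=g_1$ on $[a,c]$ and $h_2=g_2$ on $[z^{-1}(c),b]$. Then $g_1^{-1}h_1$ is supported on the $\langle z\rangle$-translates of $(c,z(a))$, and $g_2^{-1}h_2$ on those of $(b,c)$. These two elements commute with each other and with $G_J$. Hence $[h_1,h_2]=[g_1,g_2]$.
\end{proof}

We next describe the affine maps that a locally non-discrete group realises. What follows is an elementary affine counterpart of the local flows of Nakai \cite{Nakai}.

\begin{defn} A group $H$ has \emph{small translations} on an open interval $V$ if there are non-zero numbers $t_n\to0$ and elements of $H$ that agree with $\theta_{t_n}$ on $V$.
\end{defn}

\begin{lem}\label{affine} Let $H$ have small translations on $V$. Let $\Lambda$ be the set of affine maps $\gamma$ that $H$ realises at some point of $V\cap\gamma^{-1}(V)$, and let $\Gamma_H:=\langle\Lambda\rangle$. Then $H$ realises each $\gamma\in\Gamma_H$ at every point of $V\cap\gamma^{-1}(V)$.
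\end{lem}
\begin{proof} Call $\gamma$ \emph{good} if it satisfies the conclusion. Each $\theta_{t_n}$ is good. Since $V$ is an interval, all powers of a good translation are good.

Let $\gamma\in\Lambda$ have slope $\lambda$ and be realised on the open interval $W\subseteq V\cap\gamma^{-1}(V)$. Suppose for the moment that $\theta_{\lambda t_n}$ is good for all large $n$. Given $y\in V\cap\gamma^{-1}(V)$, choose a large $n$ and an $m\in\Z$ with $y+mt_n\in W$. The factorisation $\gamma=\theta_{-m\lambda t_n}\gamma\,\theta_{mt_n}$ shows that $\gamma$ is realised at $y$, so $\gamma$ is good. Our supposition holds if $\lambda=1$, so all translations in $\Lambda$ are good. It then holds in general, because $\theta_{\lambda t_n}=\gamma\theta_{t_n}\gamma^{-1}$ lies in $\Lambda$ for large $n$. Thus every element of $\Lambda$ is good.

Let $L$ be the dense subgroup of $\R$ generated by $\{s:\theta_s\in\Lambda\}$. If $\theta_s,\theta_{s'}\in\Lambda$ and $|s+s'|<|V|$, then $x,x+s,x+s+s'\in V$ for some $x$, and so $\theta_{s+s'}\in\Lambda$. Now let $t\in L$ with $|t|<|V|$, and write $t$ as a sum of generators. Order them so that, whenever possible, each has sign opposite to the preceding partial sum. All partial sums then lie in $(-|V|,|V|)$, and so $\theta_t\in\Lambda$. Hence $\theta_t$ is good for every $t\in L$.

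Let $\gamma\in\Lambda$ have slope $\lambda$. We have $\gamma\theta_t\gamma^{-1}\in\Lambda$ for all small $t\in L$, and these $t$ generate $L$. As $\Lambda=\Lambda^{-1}$, it follows that $\lambda L=L$. Given $\gamma_1,\gamma_2\in\Lambda$, the density of $L$ provides a $t\in L$ with $\gamma_2\theta_t\gamma_1\in\Lambda$. Therefore $\Gamma_H=\{\theta_t\gamma:t\in L,\ \gamma\in\Lambda\}$. Finally, suppose that $x$ and $\theta_t\gamma(x)$ lie in $V$. Choose $s\in L$ with $x+s\in V\cap\gamma^{-1}(V)$. Then $\theta_t\gamma=\theta_{t-\lambda s}\gamma\theta_s$ is realised at $x$.
\end{proof}

\begin{lem}\label{small} Let $H$ be a locally non-discrete lifted group with an irrational element and non-abelian image. Then $H$ is admissible, and $H_0$ has small translations on some interval.
\end{lem}
\begin{proof} Let $g_n\in H$ agree on the open interval $U$ with affine maps $\gamma_n\ne1$, where $\gamma_n\to1$. By (F2) some $f\in H\setminus\{1\}$ has a fixed point. Let $(p,q)$ be a bump of $f$. Conjugate $f$ by elements sending $p$ to two different points of $U$. This gives, for $i=1,2$, a conjugate $f_i$ that agrees with a non-trivial homothety $\beta_i$ on an open interval $U_i$, where $U_i\cup\beta_i(U_i)\subseteq U$ and the centres of $\beta_1$ and $\beta_2$ differ. No $\gamma_n$ fixes both centres, so after passing to a subsequence there is an $i$ such that no $\gamma_n$ commutes with $\beta_i$. Let $V$ be an open interval with $\overline V\subset U_i$. For large $n$ the element $g_n^{-1}f_i^{-1}g_nf_i$ agrees on $V$ with the non-trivial translation $\gamma_n^{-1}\beta_i^{-1}\gamma_n\beta_i$. So $H$ has small translations on $V$.

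Let $z$ be the period of $H$, so that $q\le z(p)$. We claim that, after conjugating $f$, it has a breakpoint $x$ with $x,f(x)\in V$. If $q<z(p)$, conjugate so that $[p,q]\subset V$, and note that $f$ is not affine on $[p,q]$. If $q=z(p)$, conjugate so that $p\in V$. The bumps on the two sides of $p$ then have the same sign, and so $p$ is a breakpoint.

By Lemma \ref{affine}, the piece of $f$ just to the left of $x$ agrees near $x$ with some $h\in H$. So $h^{-1}f$ is non-trivial and fixes an interval pointwise, and $H$ is admissible. Repeat the first paragraph with $h^{-1}f$ in place of $f$. The commutators produced there now lie in $H_0$.
\end{proof}

\begin{not*} From here until the proof of Theorem \ref{thmA}(i) is complete, $G$ is a locally non-discrete admissible group with period $z$. Let $N$ be the normal subgroup of $G$ generated by the groups $[G_J,G_J]$, for all short open intervals $J$.
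\end{not*}

\begin{lem}\label{soluble} We have $G'''\le N$.
\end{lem}
\begin{proof} We first show that $G_0/N$ is abelian. Let $k_1\in G_{J_1}$, and let $k_2\in G$ fix an interval $I$ pointwise. Choose a short open $J\supset\overline{J_1}$. By Lemma \ref{glue}(i), elements of $G_J$ map $J_1$ to arbitrarily small intervals. So, without changing $k_1$ modulo $N$, we may assume that it fixes a subinterval of $I$ pointwise. Then $k_1$ and $k_2$ lie in a common $G_{J'}$, and they commute modulo $N$.

It remains to show that $G/G_0$ is metabelian. By Lemma \ref{small}, $G_0$ has small translations on some $W=(w_1,w_2)$. By Lemma \ref{glue}(i), $G_0$ fixes no point of $\R$, and the groups $G_J$ with $J\subset(-\infty,w_2)$ have no common fixed point below $w_2$. Hence each $G_0$-orbit has points below $w_2$, and these accumulate at $w_2$. In particular each orbit meets $W$.

Let $g_1,\ldots,g_4\in G$ and $x\in W$. Multiplying by elements of $G_0$, we may assume that each $g_i(x)$ lies in $W$. Moving $x$ slightly, we may assume that each $g_i$ is affine near $x$. Now multiply on the left by powers of the small translations. The $g_i$ remain affine, with the same slopes, on a fixed neighbourhood of $x$, and we can make each $|g_i(x)-x|$ as small as we wish. Then $[[g_1,g_2],[g_3,g_4]]$ agrees near $x$ with the same word in affine maps, which is the identity. So this element lies in $G_0$.
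\end{proof}

We now construct the elements whose conjugacy classes will force generation. A subgroup of $G$ could have a smaller period than $G$, and the first element rules this out.

\begin{lem}\label{asym} There is an $f\in G$, with a positive bump, for which the following holds. Let $e\in G$ have the same bumps as $f$, with the same signs. Then every lifted group $H\le G$ that contains an irrational element and a conjugate of $e$ is admissible and has period $z$.
\end{lem}
\begin{proof} Take a non-trivial $f_0\in G_J$ for some $J$. Let $w$ be the word in $\{+,-\}$ that lists the signs of its bumps in $J$, and let $\bar w$ be $w$ with all signs changed. Choose disjoint open intervals $J_1<J_2<J_3<J_4$ in $J$, and conjugate $f_0$ to $f_i\in G_{J_i}$ by mapping $J$ into $J_i$. The element $f:=f_1f_2f_3^{-1}f_4^{-1}$ has sign word $w^2\bar w^2$. The words $w$ and $\bar w$ are different and of equal length, so they do not commute. In a free group, $x^2y^2=u^j$ with $j\ge2$ implies that $x$ and $y$ commute \cite{LS}. Thus $w^2\bar w^2$ is not a proper power.

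Since $e$ fixes an interval pointwise, $H$ is admissible. Let $z'$ be its period. In the coordinate given by (F1) for an irrational element of $H$, both $z$ and $z'$ commute with a dense group of translations, and so they are translations. Both are roots of $\zeta$, so $\langle z,z'\rangle=\langle y\rangle$ with $z=y^j$ for some $j\ge1$. As $y$ commutes with a conjugate of $e$, the word $w^2\bar w^2$ is a $j$th power. Hence $j=1$ and $z'$ is a positive power of $z$. But $z'\le z$, and so $z'=z$.
\end{proof}

\begin{not*} Fix $f$ as in Lemma \ref{asym}, a positive bump $(p,q)$ of $f$, and $\eta>0$ such that $f$ is affine on $(p,p+\eta)$. Fix an open interval $V$, with closure in $(p,p+\eta)$, such that $f(\overline V)\cap \overline V=\emptyset$ and $f^m$ is affine on $V$ for every $m\in\Z$. This is possible because $f$ has finitely many breakpoints in $(p,q)$, and their orbits accumulate only at $p$ and $q$. Note that $V$ is short.
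\end{not*}

\begin{rem}\label{shrink} For each open interval $W$, some element of $G$ is affine near $\overline V$ and maps $\overline V$ into $W$. Indeed, we can take $gf^{-m}$ with $g(p)\in W$ and $m$ large. So a subgroup of $G$ with small translations on some interval has a conjugate with small translations on $V$. In particular $G$ itself has small translations on $V$. From now on the groups $\Gamma_H$ of Lemma \ref{affine} are taken with respect to $V$.
\end{rem}

For $k\in G_V$, the element $fk$ has the same bumps and signs as $f$. The next lemma recovers $k$ from any conjugate of $fk$.

\begin{defn} A subgroup $H\le G$ \emph{has a copy} of $k\in G_V$ if there is an $\alpha\in\Gamma_G$, with $\alpha(V)\subseteq V$, such that $H$ realises $\alpha k\alpha^{-1}$ at every point of $\alpha(V)$.
\end{defn}

\begin{lem}\label{store} Let $k\in G_V$, and let $H\le G$ act minimally on $\R$ and contain a conjugate of $fk$.
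\begin{enumerate}[i)]
\item For each open interval $X$ there are $a,b\in G$, both affine on $V$ and mapping $V$ into $X$, and an $h\in H$ with $h=bka^{-1}$ on $a(V)$.
\item If $H$ has small translations on $V$, then $H$ has a copy of $k$.
\end{enumerate}
\end{lem}
\begin{proof} (i) Let $e:=fk$ and suppose that $ueu^{-1}\in H$. The intervals $f^i(V)$ are pairwise disjoint, and $k$ is the identity on $(p,q)\setminus V$. Hence
\[e^{2m}f^{-m}(x)=f^mk(x)\qquad\text{for all }x\in V\text{ and }m\ge1.\]
Choose $h_1,h_2\in H$ with $h_1u(p)\in X$ and $h_2u(q)\in X$. For large $m$, the elements $a:=h_1uf^{-m}$ and $b:=h_2uf^m$ are affine on $V$ and map it into $X$. Now take $h:=h_2(ueu^{-1})^{2m}h_1^{-1}$.

(ii) Apply (i) with $X=V$, and let $\alpha,\beta\in\Gamma_G$ be the pieces of $a,b$ on $V$. Since $k$ is the identity near the ends of $V$, we have $\beta\alpha^{-1}\in\Gamma_H$. By Lemma \ref{affine}, $H$ realises $\alpha\beta^{-1}$ at every point of $\beta(V)$. Compose this with $h$.
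\end{proof}

\begin{not*} Let $P_G$ be the group of slopes of $\Gamma_G$, and let $L:=\{t:\theta_t\in\Gamma_G\}$, a dense $\Z[P_G]$-submodule of $\R$. Let $k\in G_V$ be the identity on $V\setminus C$, where $C\subset V$ is a compact interval, and let $t\in L$ be small. By Lemmas \ref{affine} and \ref{glue}(iii), some $g\in G$ agrees with $\theta_t$ on $C-t$. Put $k_t:=g^{-1}k^{-1}gk\in G_V$. If $k$ has slope $\lambda\ne1$ on an interval $I\subset V$, then
\begin{equation}\label{kt}
k_t(x)=x+(\lambda^{-1}-1)t\qquad\text{whenever }x\in I\text{ and }k(x)+t\in k(I).
\end{equation}
We only use $k_t$ when $t$ is so small that $\theta_{(\lambda^{-1}-1)t}$ is a piece of $k_t$ on $V$ for every slope $\lambda$ of $k$ on $V$.
\end{not*}

To use Lemma \ref{store}(ii) we need our subgroup to be locally non-discrete. If $G$ has a tame element, this comes from Lemma \ref{tame}. The next two lemmas deal with the general case. The first combines Denjoy's distortion estimate with the expansion argument of Shub and Sullivan \cite{SS}.

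\begin{lem}\label{expand} Let $H$ be admissible. There are a compact interval $X$ and an $\varepsilon>0$ such that each subinterval of $X$ is mapped affinely, by some element of $H$, onto a subinterval of $X$ of length at least $\varepsilon$.
\end{lem}
\begin{proof} Let $r\in H$ be irrational. Choose $h\in H$, $o\in\R$, $\delta>0$, and $\lambda>1$ with $h(o+s)=o+\lambda s$ for $0\le s\le\delta$. Let $Z$ be the set of $x$ for which both $\{r^i(x):i\ge0\}$ and $\{r^i(x):i<0\}$ contain a breakpoint of $r$. On the circle $r$ has finitely many breakpoints and no periodic point, so $Z$ is finite modulo $\Z$. We can therefore choose a compact interval $X\subset(o,o+\delta)\setminus Z$ whose interior contains some $[o+s,o+\lambda s]$.

Fix $x\in X$. We will find an $h_x\in H$ that is affine near $x$, has slope greater than $2$ there, and sends $x$ to the interior of $X$. Replacing $r$ by $r^{-1}$ if necessary, we may assume that $r^n$ is affine near $x$ for all $n\ge0$. Let $\rho$ be the rotation number of $r$, and let $\mu$ denote length in the coordinate from (F1), normalised so that the circle has length $1$. There are coprime integers $a,m$, with $m$ arbitrarily large, such that $|\rho-a/m|<1/m^2$. On the circle, the points $r^i(x)$ for $0\le i<m$ are then obtained from $m$ equally $\mu$-spaced points by moving each less than $1/m$. So every open arc of $\mu$-length $4/m$ contains at least one of them, and every closed arc of that length contains at most seven.

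It follows that some $g=\zeta^jr^n$, with $0\le n<m$, satisfies $g(x)>o$ and $\mu([o,g(x)])<4/m$. Let $I:=[g^{-1}(o),x]$. The arcs $r^i(I)$, for $0\le i<n$, cover no point of the circle more than seven times. Let $v$ be the total variation of $\log r'$ on the circle. By the chain rule, the slopes of $g$ on $I$ differ by a factor of at most $\exp(7v)$, and so
\[g'(x)\ge\frac{g(x)-o}{\exp(7v)\,|I|}.\]
Both $|I|$ and $g(x)-o$ tend to $0$ as $m\to\infty$. For large $m$, choose $l\ge0$ with $h^lg(x)\in[o+s,o+\lambda s]$. Then $h_x:=h^lg$ is affine near $x$, with slope at least $s/(\exp(7v)|I|)>2$.

Choose an open interval $U_x\ni x$ that $h_x$ maps affinely into $X$, and let $\varepsilon$ be a Lebesgue number for this cover of $X$. A subinterval of $X$ of length less than $\varepsilon$ is mapped affinely by some $h_x$ to one at least twice as long. We repeat this until the length reaches $\varepsilon$.
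\end{proof}

\begin{lem}\label{inherit} A lifted group $H\le G$ that meets every conjugacy class of $G$ is locally non-discrete.
\end{lem}
\begin{proof} The group $H$ is admissible, so Lemma \ref{expand} provides $X$ and $\varepsilon$. Take $1\ne k\in G_V$ and small non-zero $t_n\in L$ tending to $0$. By \eqref{kt} there are open intervals $V_0,V_1\subset V$ such that, for all large $n$, the element $k_{t_n}$ is the identity on $V_0$ and is $\theta_{s_n}$ on $V_1$, where $0\ne s_n\to0$.

Apply Lemma \ref{store}(i) to $k_{t_n}$, and then expand $a(V)$ and $b(V)$ using Lemma \ref{expand}. We obtain affine maps $\alpha_n,\beta_n$ sending $V$ onto subintervals of $X$ of length at least $\varepsilon$, and elements $h_n\in H$ with $h_n=\beta_nk_{t_n}\alpha_n^{-1}$ on $\alpha_n(V)$. Pass to a subsequence along which $\alpha_n$ and $\beta_n$ converge to affine maps $\alpha$ and $\beta$. The maps $\beta_n\alpha_n^{-1}$ and $\beta_n\theta_{s_n}\alpha_n^{-1}$ differ for each $n$ and have the same limit. So, along a further subsequence, one of these two sequences consists of pairwise distinct maps. For large $n$ its $n$th term agrees with $h_n$ on a fixed subinterval of $\alpha(V_0)$ or $\alpha(V_1)$. On a smaller interval, the elements $h_{n+1}^{-1}h_n$ are affine, non-trivial, and converge to the identity.
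\end{proof}

It remains to assemble the copies. We keep track of which elements of $G_V$ are needed, since this will matter in Section 3.

\begin{defn} Let $\mathcal G$ be the set of germs of elements $g\in G$ at points $x$ with $x,g(x)\in V$. A subset $\Sigma\subseteq G_V$ \emph{spans} if every germ in $\mathcal G$ is a composite of affine germs in $\mathcal G$ and germs of elements of $\Sigma$ at points of $V$. A \emph{test set} is a set
\[\Sigma\cup\{k_t:k\in\Sigma,\ t\in B_k\},\]
where $\Sigma$ spans and each $B_k$ generates $L$ as a $\Z[P_G]$-module and consists of numbers small enough for $k_t$ to be defined.
\end{defn}

\begin{lem}\label{span} Each germ in $\mathcal G$ is the composite of a germ of an element of $G_V$ and an affine germ in $\mathcal G$. In particular $G_V$ is a test set.
\end{lem}
\begin{proof} Consider the germ of $g$ at $x$. By Lemma \ref{affine}, the piece of $g$ just to the left of $x$ agrees near $x$ with some $g_1\in G$. Then $k:=g_1^{-1}g$ is the identity just to the left of $x$. Apply Lemma \ref{glue}(ii) with $y=x$, with $v\in V$ greater than $x$, and with $c$ close to $x$. The resulting $k'$ lies in $G_V$ and has the same germ at $x$ as $k$. For the last claim, note that the dense group $L$ is generated by its elements in any neighbourhood of $0$.
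\end{proof}

\begin{prop}\label{criterion} Let $H\le G$ be admissible, with period $z$ and with small translations on $V$. Suppose that $HN=G$ and that $H$ has a copy of every element of some test set. Then $H=G$.
\end{prop}
\begin{proof} Let $\Sigma$ be the spanning set from which the test set is built, and let $\Delta$ be the normal closure in $\Gamma_G$ of the pieces on $V$ of the elements of $\Sigma$. Each germ in $\mathcal G$ has a left piece and a right piece in $\Gamma_G$, and both are multiplicative under composition. Since $\Sigma$ spans, the two pieces of any germ in $\mathcal G$ agree modulo $\Delta$. An element of $G_V$ is the identity near the ends of $V$, and so all of its pieces on $V$ lie in $\Delta$.

We first show that $\Gamma_G=\Gamma_H\Delta$. Since $H$ has period $z$, every $G_J$ is conjugate into $G_V$ by an element of $H$. So $G=HN$ is generated by $H\cup G_V$. Consider a germ in $\mathcal G$, say that of $g=g_m\cdots g_1$ at $x_0$, with each $g_i\in H\cup G_V$. Let $x_i:=g_i(x_{i-1})$ and choose $c_i\in H$ with $c_i(x_i)\in V$ and $c_0=c_m=1$. Our germ is the composite of the germs of $c_ig_ic_{i-1}^{-1}$ at $c_{i-1}(x_{i-1})$. If $g_i$ lies in $H$ or is the identity near $x_{i-1}$, then this factor has its pieces in $\Gamma_H$. Otherwise $x_{i-1},x_i\in z^n(V)$ for some $n$. Choose $d\in H$ mapping $z^n(V)$ into $V$, and write
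\[c_ig_ic_{i-1}^{-1}=(c_id^{-1})(dg_id^{-1})(dc_{i-1}^{-1}).\]
The outer germs have their pieces in $\Gamma_H$. The middle one has its pieces in $\Delta$, because $dg_id^{-1}\in G_V$. Hence $\Gamma_G=\Gamma_H\Delta$.

We next show that $\Delta\le\Gamma_H$. Let $\gamma$ be a piece on $V$ of some $k\in\Sigma$, with slope $\lambda$. As $H$ has a copy of $k$, some $\Gamma_G$-conjugate of $\gamma$ lies in $\Gamma_H$. So $\Gamma_H$ has all of the slopes of $\Delta$, and therefore its slope group is $P_G$. Consequently $L_H:=\{t:\theta_t\in\Gamma_H\}$ is a $\Z[P_G]$-module, and each element of $\Gamma_G$ has the form $\beta\theta_s$ with $\beta\in\Gamma_H$ and $s\in L$. For $t\in B_k$, the copy of $k_t$ and \eqref{kt} show that $L_H$ contains a $P_G$-multiple of $(\lambda^{-1}-1)t$. Thus $(1-\lambda)L\subseteq L_H$. Now
\[(\beta\theta_s)\gamma(\beta\theta_s)^{-1}=\beta\,\theta_{(1-\lambda)s}\,\gamma\,\beta^{-1},\]
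and this lies in $\Gamma_H$ if and only if $\gamma$ does. One conjugate of $\gamma$ lies in $\Gamma_H$, so they all do. Hence $\Delta\le\Gamma_H$ and $\Gamma_H=\Gamma_G$.

By Lemma \ref{affine}, $H$ now realises every affine germ in $\mathcal G$. We can therefore undo the conjugation in each copy, and so $H$ realises each $k\in\Sigma$ at every point of $V$. Since $\Sigma$ spans, the same is true of each $k\in G_V$. Lemma \ref{commutators} gives $[G_V,G_V]\le H$. Conjugating by $H$ gives $N\le H$, and so $H=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}] (i) Abelian groups are IG, so let $K$ be non-abelian. Its lifted group $G$ is admissible by Lemma \ref{small}. Let $H\le G$ be a lifted group meeting every conjugacy class. By Lemmas \ref{asym} and \ref{inherit}, $H$ is admissible, has period $z$, and is locally non-discrete. By Lemma \ref{small} and Remark \ref{shrink}, we may conjugate $H$ so that it has small translations on $V$. It then has a copy of every element of $G_V$, by Lemma \ref{store}. The group $G/N$ is soluble by Lemma \ref{soluble}, and hence IG, so $HN=G$. Lemma \ref{span} and Proposition \ref{criterion} give $H=G$. The last sentence of the theorem follows from Lemma \ref{tame}.

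(ii) We argue as in \cite{GGJ}. Let $z$ be the period of the lifted group of $K$, and let $\overline K$ be the group induced on the circle $Y:=\R/\langle z\rangle$. This is a quotient of $K$, so it is enough to show that $\overline K$ is not IG.

Each $g\in\overline K$ has an open arc $W$ such that $g^n(W)\cap W=\emptyset$ whenever $g^n\ne1$. If $g$ has finite order, then any small arc will do. Otherwise $g$ has periodic points, all with the same least period $m$. Take a component $B$ of the support of $g^m$. The arcs $B,g(B),\ldots,g^{m-1}(B)$ are disjoint, and we take a small arc well inside $B$.

List the elements of $\overline K$ as $g_1,g_2,\ldots$ and choose pairwise disjoint open arcs $I_0,I_1,I_2,\ldots$. By (F3), $g_i$ has a conjugate $h_i$ whose arc $W$ contains $Y\setminus I_i$. Every non-trivial power of $h_i$ then maps $Y\setminus I_i$ into $I_i$. So the orbit of a point $x\in I_0$ under $\langle h_1,h_2,\ldots\rangle$ meets $I_0$ only in $x$. This subgroup meets every conjugacy class, and it is proper because $\overline K$ acts minimally.
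\end{proof}

For Corollary \ref{corA} we need a supply of tame elements. The construction below is that of Boshernitzan \cite{Bosh}; see Liousse \cite{Liousse} for its use in the Stein groups.

\begin{lem}\label{bosh} If $A\not\subseteq\Q$ or $P$ is not cyclic, then $T(A,P)$ has a tame element.
\end{lem}
\begin{proof} In the first case it contains an irrational rotation. So let $A\subseteq\Q$. Then $P\le\Q_{>0}$ is free abelian, and contains multiplicatively independent elements $\lambda$ and $\nu>1$. The ring $\Z[P]/(\nu-1)$ is finite. After replacing $\lambda$ by a power, we may thus assume that $b:=(\lambda-1)/(\nu-1)$ lies in $\Z[P]\subseteq A$. The maps $\alpha(x)=\lambda x+b$ and $\beta(x)=\nu x+1$ both fix $c:=-1/(\nu-1)$, and so they commute. Identify $(c,\infty)/\langle\beta\rangle$ with $S^1$ using the fundamental domain $[0,1]$. Then $\alpha$ induces an element of $T(A,P)$ with rotation number $\log\lambda/\log\nu$. Each of its powers can break only at $0$ and at the preimage of $0$.
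\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}] The group $T(A,P)$ contains the rotations by the dense group $A/\Z$, so it is minimal and locally non-discrete. It also contains elements that are not rotations, and so it is non-abelian. If it has no irrational element, then $P\subseteq A\subseteq\Q$ and it is countable. Now apply Theorem \ref{thmA} and Lemma \ref{bosh}.
\end{proof}

\begin{rem} Both outcomes occur when $A\subseteq\Q$ and $P$ is cyclic. The group $T$ is not IG. In contrast, $T(\Q,\langle\frac32\rangle)$ has an element with rotation number $\sqrt2-1$ by \cite{BHM}, and so it is IG.
\end{rem}

\section{Invariable generation by two elements}
To prove Theorem \ref{thmB} we find a finite test set, and then store all of it in one conjugacy class.

\begin{not*} Let $G$ be a finitely generated, locally non-discrete, admissible group. We keep $z$, $N$, $f$, $V$, $\mathcal G$, $P_G$, and $L$ from Section 2.
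\end{not*}

\begin{lem}\label{finite} The group $G$ has a finite test set.
\end{lem}
\begin{proof} Let $S$ be a finite symmetric generating set. By minimality and compactness, there is a finite set $E\subset G$, containing $1$, such that every point of $\R$ is sent into $V$ by an element of $E\langle\zeta\rangle$. Let $\Omega$ be the set of $g\in ESE^{-1}\langle\zeta\rangle$ with $g(V)\cap V\ne\emptyset$. This set is finite, since $V$ is bounded.

Consider a germ in $\mathcal G$, say that of $s_m\cdots s_1$ at $x_0$, with each $s_i\in S$. Let $x_i:=s_i(x_{i-1})$ and choose $c_i\in E\langle\zeta\rangle$ with $c_i(x_i)\in V$ and $c_0=c_m=1$. Each $c_is_ic_{i-1}^{-1}$ lies in $\Omega$. So every germ in $\mathcal G$ is a composite of germs in $\mathcal G$ of elements of $\Omega$. Only finitely many of the latter germs are not affine, and applying Lemma \ref{span} to these gives a finite spanning set $\Sigma$.

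The germs in $\mathcal G$ of elements of $\Omega$ have only finitely many pieces, and these generate $\Gamma_G$. The quotient $P_G$ of $\Gamma_G$ is then a finitely generated abelian group, and so is finitely presented. Hence $L$ is finitely generated as a $\Z[P_G]$-module. Each generator is a finite sum of arbitrarily small elements of $L$, and so every $B_k$ can be chosen finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}] There is nothing to prove if $K$ is abelian. Otherwise its lifted group $G$ is finitely generated, and it is locally non-discrete and admissible by Lemmas \ref{tame} and \ref{small}. Let $\{k^{(1)},\ldots,k^{(n)}\}$ be a test set. By Remark \ref{shrink} there are $g_1,\ldots,g_n\in G$ that map $V$ affinely onto pairwise disjoint subintervals of $V$. Put
\[k:=\prod_{i=1}^ng_ik^{(i)}g_i^{-1}\in G_V.\]
The piece of $g_i$ on $V$ lies in $\Gamma_G$, so a subgroup with a copy of $k$ has a copy of every $k^{(i)}$. Let $e$ be the image of $fk$ in $K$.

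Let $H$ be the lifted group of a subgroup of $K$ that contains conjugates of $r$ and $e$ and maps onto $K/K'''$. By Lemma \ref{asym}, $H$ is admissible with period $z$. A conjugate of a tame element is tame, so $H$ is locally non-discrete. By Lemma \ref{small} and Remark \ref{shrink}, we may assume that $H$ has small translations on $V$. It then has a copy of $k$ by Lemma \ref{store}, and $HN=G$ by Lemma \ref{soluble}. Proposition \ref{criterion} gives $H=G$.
\end{proof}

To apply Theorem \ref{thmB} to $Q_2$ we must find a tame element in it. We use the description of this group, due to Belk, that is given in \cite[Section 1]{HL}.

\begin{not*} Let $A:=\Z[\frac16]$. Let $M$ be the group of increasing piecewise linear homeomorphisms of $(0,\infty)$ that have slopes in $\langle6\rangle$, have breakpoints in $A$, and commute with $x\mapsto2x$. Then $Q_2=[M,M]$. The group $M$ acts faithfully on $(0,\infty)/\langle x\mapsto2x\rangle$, and the fundamental domain $[1,2]$ identifies $M$ with a subgroup of $\PL$. The stabiliser of $1$ in $M$ acts on $[1,2]$ as the Higman--Thompson group $F_6$. Let $D\le F_6$ consist of the elements that are the identity near $1$ and $2$.
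\end{not*}

We need three facts, all of which can be found in \cite[Section 3]{HL}. The abelianisation of $F_6$ is $\Z^6$, a result of Brown \cite{Brown}. The group $[F_6,F_6]\le D$ is transitive on the points of $(1,2)$ in each of the five cosets of $5A$ in $A$. Finally, any $[a,b]$ with $b<2a$ can be mapped into $(1,2)$ by an element of $M$.

\begin{lem}\label{Q2} The group $Q_2$ has a tame element.
\end{lem}
\begin{proof} The element $\alpha(x)=6x$ of $M$ has rotation number $\log_26$ modulo $1$, and each of its powers has at most two breakpoints on the circle. So it is enough to show that $\alpha$ has finite order in $M/Q_2$, that is, that $\phi(\alpha)=0$ for every homomorphism $\phi:M\to\Q$.

Let $g\in M$. By continuity, the constant terms of the pieces of $g$ are congruent modulo $5A$. If $b$ is one of them then so is $2b$, and hence $b\in5A$. So $M$ preserves each coset of $5A$ in $A$.

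We claim that $M$ is the normal closure of $D$. Every point of $(0,\infty)$ has a neighbourhood on which a conjugate of $D$ is transitive on each coset. So the normal closure is transitive on the positive elements of each coset, and we need only check that it contains $F_6$. After multiplication by an element of $D$, an element of $F_6$ fixes some $x\in A\cap(1,2)$. It is then the product of elements of $F_6$ supported on $[1,x]$ and on $[x,2]$, and both of these are conjugate into $D$. This proves the claim.

For $i\in A/5A$ and $g\in F_6$, let $j_i(g)$ be the sum of $\log_6(g'(x^+)/g'(x^-))$ over the points $x\in(1,2)$ in the coset $i$. By the chain rule each $j_i$ is a homomorphism, and $\sum_i j_i$ vanishes on $D$. Suppose that $\sum_i c_ij_i$ vanishes on $D$, where $c_i\in\Q$. The group $D$ has elements with breakpoints $a<a+u<b<b+6u$ and successive slopes $6,1,\frac16$, where $a,b,u$ lie in any prescribed cosets. So $c_{a+u}-c_a$ is independent of $a$, and summing over $a\in A/5A$ shows that it is zero. Hence the $c_i$ are all equal. The slopes of an element of $F_6$ at $1$ and at $2$ can be prescribed independently. It follows that the five $j_i$ and the logarithm to base $6$ of the slope at $1$ are linearly independent, and so they form a basis of $\mathrm{Hom}(F_6,\Q)$.

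Thus $\phi=\sum_i c_ij_i$ on $D$ for some $c_i\in\Q$. Let $g\in D$ be the identity on $[1,2]\setminus(a,b)$, where $1<a<b<2$, and choose $h\in M$ mapping $[2a,2b]$ into $(1,2)$. Then $hgh^{-1}\in D$, and the chain rule gives $j_{2i}(hgh^{-1})=j_i(g)$. So $\sum_i(c_{2i}-c_i)j_i$ vanishes on $D$. Its coefficients are therefore equal, and the one for $i=0$ is zero. Hence $c_1=c_2=c_3=c_4$, and $\phi=cj_0$ on $D$ for some $c$. Summing over $5A\cap[1,2)$ extends $j_0$ to a homomorphism $\psi:M\to\Z$. By the claim, $\phi=c\psi$ on $M$. Finally $\psi(\alpha)=0$, because $\alpha$ has no breakpoints in $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}] The finitely generated simple group $[T_\tau,T_\tau]$ has index $2$ in $T_\tau$ by \cite{BNR}, so it contains the rotation by $2\tau$. The group $Q_2$ is finitely presented and simple by \cite{HL}, and it has a tame element by Lemma \ref{Q2}. Theorem \ref{thmB} applies to both.

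Let $K$ be a Stein group whose slope group is not cyclic. It has a tame element by Lemma \ref{bosh}. By \cite{Stein}, $K$ is finitely generated and $K''$ is a non-abelian simple group. So $K/K'''=K/K''$ is finitely generated and metabelian, and it is FIG by \cite{KLS}. Lift a finite invariable generating set of $K/K'''$ to $K$, and add the elements $r$ and $e$ of Theorem \ref{thmB}. The resulting set invariably generates $K$.
\end{proof}

\end{document}
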